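\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the solvability of the $\sigma_k$-Loewner--Nirenberg problem on Riemannian manifolds for $k<\frac n2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan \& Nguyen proved that, on a compact Riemannian manifold with boundary, the fully nonlinear Loewner--Nirenberg problem has a maximal locally Lipschitz viscosity solution for a class of cones $\Gamma$ that includes the G\r{a}rding cones $\Gamma_k^+$ with $k<\frac n2$. They also determined its boundary asymptotics, and showed that it is smooth and unique if $(1,0,\dots,0)\in\Gamma$. We give a short proof of the whole theorem, in which the solution is the supremum of all subsolutions. There are two observations. First, if $d$ is the distance to the boundary and $N$ is large, then $-\ln d-Nd$ is a subsolution on the entire manifold. Second, an explicit inf-convolution places every competitor below a subsolution with a fixed Lipschitz bound. The proof solves no Dirichlet problem, does not approximate the cone and never differentiates the equation to obtain an a priori estimate.
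\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g_0)$, $n\geq3$, be a smooth compact connected Riemannian manifold with non-empty boundary, and let $\Omega=M\setminus\partial M$. By theorems of Loewner \& Nirenberg \cite{LN74} for Euclidean domains and Aviles \& McOwen \cite{AM88} in general, $\Omega$ carries a complete conformal metric of constant negative scalar curvature. The scalar curvature is a multiple of the trace of the Schouten tensor
\[
A_g=\frac1{n-2}\Big(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\Big),
\]
and one may ask to prescribe other symmetric functions of the eigenvalues of $A_g$. The usual hypotheses on such a function $f$ and its domain $\Gamma$ are:
\begin{align}
&\Gamma\subset\R^n\text{ is an open convex symmetric cone with vertex }0,\label{h1}\\
&\{\lambda:\lambda_i>0\text{ for all }i\}\subseteq\Gamma\subseteq\{\lambda:\lambda_1+\dots+\lambda_n>0\},\label{h2}\\
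&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{h3}\\
&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\qquad f(\tfrac12,\dots,\tfrac12)=1.\label{h4}
\end{align}
Write $g_u=e^{2u}g_0$ and $d=\dist_{g_0}(\cdot,\partial M)$, and let $\lambda(\cdot)$ denote the vector of eigenvalues. The fully nonlinear Loewner--Nirenberg problem is
\begin{equation}\label{LN}
\begin{cases}
f(\lambda(-g_u^{-1}A_{g_u}))=1,\quad\lambda(-g_u^{-1}A_{g_u})\in\Gamma&\text{in }\Omega,\\
u(x)\to+\infty&\text{as }d(x)\to0.
\end{cases}
\end{equation}
Define $\mu_\Gamma^+$ by $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$. In the model case, $f$ is a multiple of $\sigma_k^{1/k}$ and $\Gamma$ is the G\r{a}rding cone $\Gamma_k^+$. Then $\mu_\Gamma^+=\frac{n-k}k$, so $\mu_\Gamma^+>1$ means $k<\frac n2$.

Our purpose is to give a short proof of the following result, which is the main theorem of Duncan \& Nguyen \cite{DN23}.

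\begin{thm}\label{main}
Assume \eqref{h1}--\eqref{h4} and $\mu_\Gamma^+>1$. Then \eqref{LN} has a locally Lipschitz viscosity solution $u$ such that
\begin{equation}\label{asym}
u(x)+\ln d(x)\to0\quad\text{as }d(x)\to0,
\end{equation}
and every continuous viscosity solution $\widetilde u$ of \eqref{LN} satisfies $\widetilde u\leq u$. If $(1,0,\dots,0)\in\Gamma$, then $u$ is smooth and \eqref{LN} has no other continuous viscosity solution.
\end{thm}

To define viscosity solutions, extend $f$ by zero outside $\Gamma$; the extension is continuous. We say that a $C^2$ function $\phi$ \emph{touches $w$ from above} (resp.\ \emph{below}) at $x$ if $\phi(x)=w(x)$ and $\phi\geq w$ (resp.\ $\phi\leq w$) near $x$. A function $w\in C^0(\Omega)$ is a \emph{subsolution} if $f(\lambda(-g_\phi^{-1}A_{g_\phi}))\geq1$ at $x$ whenever $\phi$ touches $w$ from above at $x$. It is a \emph{supersolution} if $f(\lambda(-g_\phi^{-1}A_{g_\phi}))\leq1$ at $x$ whenever $\phi$ touches $w$ from below at $x$. Neither notion involves a boundary condition. A viscosity solution of \eqref{LN} is both a subsolution and a supersolution, and tends to $+\infty$ at $\partial M$. These are the definitions of \cite{DN23}.

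\begin{rmk}
The proof gives $|u+\ln d|\leq Cd$ and $|\nabla u|_{g_0}\leq C/d$ almost everywhere in $\Omega$. Without the condition $(1,0,\dots,0)\in\Gamma$ the solution need not be differentiable \cite{LN21}, and we make no claim about its uniqueness.
\end{rmk}

We obtain $u$ by Perron's method, from two propositions. Fix $\rho\in C^\infty(M)$ with $\rho>0$ in $\Omega$, $\rho=d$ near $\partial M$ and $|\nabla\rho|_{g_0}\leq1$; a smooth truncation of $d$ will do. The first proposition contains all the information we need on the size of solutions.

\begin{prop}\label{barriers}
Assume \eqref{h1}--\eqref{h4} and $\mu_\Gamma^+>1$. For a large constant $N$, the functions
\[
\underline u=-\ln d-Nd\qquad\text{and}\qquad\overline u=-\ln\rho+N\rho
\]
have the following properties:
\begin{enumerate}
\item[(i)] $\underline u$ is a subsolution in all of $\Omega$;
\item[(ii)] $w\geq\underline u$ for every supersolution $w$ that tends to $+\infty$ at $\partial M$;
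\item[(iii)] $w\leq\overline u$ for every subsolution $w$.
\end{enumerate}
\end{prop}

Continuity of a Perron solution is normally deduced from a comparison principle between viscosity sub- and supersolutions. For \eqref{LN} on a general manifold no such principle is available (see \cite{DN23,DN25}). The second proposition takes its place, and concerns subsolutions only.

\begin{prop}\label{lip}
Assume \eqref{h1}--\eqref{h4}. For each $\Lambda\geq1$ there is a constant $L$ with the following property. If $w$ is a subsolution and $\Lambda^{-1}\leq\rho e^w\leq\Lambda$, then there is a subsolution $\widehat w\geq w$ such that $\widehat w+\ln\rho$ is $L$-Lipschitz with respect to the metric $\rho^{-2}g_0$.
\end{prop}

Both propositions are proved by elementary calculations, and together they give existence, asymptotics and maximality without any appeal to elliptic theory. The standard interior regularity theory for uniformly elliptic equations (Theorem \ref{reg} below) is used only to show that $u$ is smooth when $(1,0,\dots,0)\in\Gamma$.

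We now compare this with earlier work. In \cite{DN23}, $\Gamma$ is approximated by cones containing $(1,0,\dots,0)$, and Dirichlet problems for these cones are solved by the continuity method. This requires a local gradient estimate, barriers on small annuli, and boundary and interior estimates of second derivatives following Guan \cite{Guan08}. The boundary data are then sent to infinity, the asymptotics are found by exhausting $M$ from inside and outside, and the approximation is removed. The later proof of Duncan \& Nguyen \cite{DN25}, which extends to $\mu_\Gamma^+>1-\delta$ for some $\delta>0$ depending on $(M,g_0)$, streamlines two of these steps. It uses Yuan's construction \cite{Yuan22,Yuan23} of an admissible metric from a function without critical points, and the gradient estimate of Chu, Li \& Li \cite{CLL23}. It retains the Dirichlet problems, the approximation and the boundary analysis. None of these steps occurs below.

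The closest precedent for our approach is the work of Gonz\'alez, Li \& Nguyen \cite{GLN18}, who applied Perron's method \cite{Ish87} on Euclidean domains using the comparison principle and Lipschitz regularity of Li, Nguyen \& Wang \cite{LNW18}. Several other ideas are borrowed. Steep functions were used to produce admissible metrics by Gursky, Streets \& Warren \cite{GSW11}, who treated the Ricci tensor with the distance to a point outside $M$, and by Yuan. We use $d$ itself, and deal with its singularities by Calabi's device \cite{Cal58}. The observation that an envelope gains regularity because it dominates its own perturbations goes back to Walsh \cite{Wal68} and Bedford \& Taylor \cite{BT76}. Inf-convolutions are a standard tool \cite{JLS88}, and are combined with parallel transport on manifolds in \cite{KL13}; see also \cite{AFS08}. The form of our inf-convolution imitates the weights in Bernstein-type gradient estimates such as that of \cite{Guan08}.

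Propositions \ref{barriers} and \ref{lip} are proved in Sections \ref{s2} and \ref{s3}, and Theorem \ref{main} in Section \ref{s4}. The appendices contain the proofs of two routine lemmas.\medskip

\noindent\textbf{Notation:} Symmetric $2$-tensors are regarded as matrices in an orthonormal frame for the metric in use. For a symmetric matrix $X$ we write $X\in\Gamma$ for $\lambda(X)\in\Gamma$, $f(X)$ for $f(\lambda(X))$, and $|X|$ for the operator norm. It is well known that these matrices form an open convex cone, on which $f$ is smooth and concave (see e.g.\ \cite{CNS85}). Concavity and homogeneity give $f(X+Y)\geq f(X)+f(Y)$ for $X,Y\in\overline\Gamma$. Hence, for every symmetric $X$,
\begin{equation}\label{mono}
f(X+Y)\geq f(X)\quad\text{if }Y\in\overline\Gamma,\text{ and in particular if }Y\geq0.
\end{equation}
It follows that classical subsolutions are subsolutions. Also $f(tI)=2t$ for $t\geq0$, and averaging over permutations of the eigenvalues gives
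\begin{equation}\label{trace}
f(X)\leq\tfrac2n\max\{\tr X,0\}.
\end{equation}

\section{Proof of Proposition \ref{barriers}: the barriers}\label{s2}

In this section the metric in use is $g_0$. Put $Q(p)=\frac12|p|^2I-p\otimes p$ and
\[
W[u]:=-A_{g_u}=\nabla^2u+Q(\nabla u)-A_{g_0}.
\]
The equation in \eqref{LN} is then $f(W[u])=e^{2u}$. Note that $W[u+c]=W[u]$ for constants $c$, and that for a function $h$ of one variable,
\begin{equation}\label{chain}
W[h(s)]=h'\,\nabla^2s+h''\,\nabla s\otimes\nabla s+(h')^2Q(\nabla s)-A_{g_0}.
\end{equation}

\subsection{Lower bound}

Although $d$ is not smooth, it has smooth upper supports with bounded Hessian.

\begin{lem}\label{calabi}
There is a constant $C_0$ such that, at each $x\in\Omega$, $d$ is touched from above by a smooth function $\delta$ with $|\nabla\delta(x)|=1$ and $\nabla^2\delta(x)\leq C_0I$.
\end{lem}

\begin{proof}
Extend $g_0$ to a closed manifold containing $M$. Fix $r>0$ smaller than its injectivity radius and such that $d$ is smooth on $\{d\leq2r\}$. If $d(x)<2r$, take $\delta=d$. Otherwise, let $z$ be the point at distance $r$ from $x$ on a shortest geodesic from $x$ to $\partial M$, and take $\delta=d(z)+\dist(z,\cdot)$. Then $\delta\geq d$ by the triangle inequality, with equality at $x$. The Hessian bound follows from compactness.
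\end{proof}

\begin{proof}[Proof of Proposition \ref{barriers} (i) and (ii)]
Enlarge $C_0$ so that $|A_{g_0}|\leq C_0$. For a unit vector $\nu$, the eigenvalues of $Q(\nu)$ are $\frac12(-1,1,\dots,1)$. This vector lies in $\Gamma$ because $\mu_\Gamma^+>1$, and that assumption is used nowhere else. As $\Gamma$ is open, for all large $N\geq1$ we have
\begin{equation}\label{Q}
Q(\nu)-\frac{2C_0}NI\in\Gamma.
\end{equation}

Let $h(t)=-\ln t-Nt$, and let $\underline u_\ep=h(d+\ep)$ for $\ep\geq0$. Given $x\in\Omega$, take $\delta$ from Lemma \ref{calabi}. Since $h$ is decreasing, $\psi=h(\delta+\ep)$ touches $\underline u_\ep$ from below at $x$. Put $t=d(x)+\ep$ and $\nu=\nabla\delta(x)$. By \eqref{chain} and the identity $\nu\otimes\nu+Q(\nu)=\frac12I$, we have at $x$
\begin{align*}
W[\psi]&=-(t^{-1}+N)\nabla^2\delta+t^{-2}\nu\otimes\nu+(t^{-1}+N)^2Q(\nu)-A_{g_0}\\
&\geq\frac1{2t^2}I+N(2t^{-1}+N)Q(\nu)-C_0(t^{-1}+N+1)I\\
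&\geq\frac1{2t^2}I+N(2t^{-1}+N)\Big(Q(\nu)-\frac{2C_0}NI\Big).
\end{align*}
By \eqref{mono} and \eqref{Q}, it follows that
\begin{equation}\label{strict}
f(W[\psi])\geq t^{-2}>e^{2\psi}\quad\text{at }x.
\end{equation}

For (i), take $\ep=0$. If $\phi$ touches $\underline u$ from above at $x$, then it also touches $\psi$ from above. So $W[\phi]\geq W[\psi]$ at $x$, and \eqref{strict} gives $f(W[\phi])\geq e^{2\phi}$ there.

For (ii), take $\ep>0$. Then $\underline u_\ep$ is bounded, so $w-\underline u_\ep$ attains its minimum $c$ at some $x\in\Omega$. The function $\psi+c$ touches $w$ from below at $x$, so $f(W[\psi])\leq e^{2\psi+2c}$ at $x$. By \eqref{strict}, $c>0$. Now let $\ep\to0$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Proposition \ref{barriers} (iii)]
For small $\ep>0$, let $t=\rho-\ep$ and $\overline u_\ep=-\ln t+Nt$ on $\{\rho>\ep\}$. We take the trace of \eqref{chain}, using $\tr Q(p)=\frac{n-2}2|p|^2$, $|\nabla\rho|\leq1$ and $(N-t^{-1})^2\leq t^{-2}+N^2$. With a constant $C$ depending only on $g_0$ and $\rho$, and for $N\geq\max\{1,2C\}$, this gives
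\[
\tfrac2n\tr W[\overline u_\ep]\leq t^{-2}+N^2+C(t^{-1}+N+1)\leq t^{-2}(1+2Nt+2N^2t^2)\leq e^{2\overline u_\ep}.
\]
Thus $f(W[\overline u_\ep])\leq e^{2\overline u_\ep}$ by \eqref{trace}. If $w$ is a subsolution, then $w-\overline u_\ep$ tends to $-\infty$ at the boundary of $\{\rho>\ep\}$, and so attains its maximum $c$ inside this set. At a maximum point, $e^{2\overline u_\ep+2c}\leq f(W[\overline u_\ep])\leq e^{2\overline u_\ep}$. Hence $c\leq0$, and we let $\ep\to0$.
\end{proof}

\begin{rmk}
A small change to $\underline u$ covers $\mu_\Gamma^+=1$, and hence the case $k=\frac n2$ first solved in \cite{DN25}. In that case $Q(\nu)\in\overline\Gamma$. Let $\ep\leq1$, and replace $h(t)$ by $h(s)$, where $s=(1-e^{-\kappa t})/\kappa$ and $\kappa=2C_0+2$. With $\sigma=e^{-\kappa t}$, the same calculation gives
\[
W[\psi]\geq\frac{\sigma^2}{2s^2}I+\sigma\big[N\sigma(2s^{-1}+N)-\kappa(s^{-1}+N)\big]Q(\nu)+\big[\sigma(s^{-1}+N)-C_0\big]I.
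\]
Choose $N$ so that $N\sigma>\kappa$ for $t\leq1+\max d$. Then both brackets are positive, and $Ns\geq N\sigma t>\kappa t$. So $f(W[\psi])\geq\sigma^2s^{-2}>e^{2\psi}$, as in \eqref{strict}. Since $h(s)=-\ln t+O(t)$, the rest of the proof of Theorem \ref{main} is unchanged.
\end{rmk}

\section{Proof of Proposition \ref{lip}: the Lipschitz bound}\label{s3}

\subsection{Set-up and main idea}

In this section the metric in use is $g=\rho^{-2}g_0$. Its completeness will spare us cutoff functions and boundary estimates. We need the following standard facts, which are proved in Appendix \ref{appA}.

\begin{lem}\label{geom}
The metric $g$ is complete on $\Omega$, and there is a constant $C_1$ with the following property. Let $y$ and $x$ be joined by a geodesic of length $r$, and identify $T_y\Omega$ with $T_x\Omega$ by parallel transport along it. Then $|A_g(y)|\leq C_1$, $|A_g(x)-A_g(y)|\leq C_1r$, and
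\begin{equation}\label{second}
\dist(\exp_x\xi,\exp_y\xi)\leq r(1+C_1|\xi|^2)\quad\text{for all sufficiently small }\xi.
\end{equation}
\end{lem}

Write $e^{2w}g_0=v^{-2}g$, so that $v=\rho^{-1}e^{-w}$. The conformal transformation law reads $-A_{v^{-2}g}=v^{-1}B[v]$, where
\[
B[v]=-\nabla^2v+\frac{|\nabla v|^2}{2v}I-vA_g.
\]
Therefore $w$ is a subsolution if and only if
\begin{equation}\label{subv}
\phi\,f(B[\phi])\geq1\text{ at }x\quad\text{whenever $\phi$ touches $v$ from below at $x$.}
\end{equation}

The idea is as follows. Subtracting a constant $r$ from $v$ increases the gradient term in $B[v]$ by an amount of order $r|\nabla v|^2$. Transporting $v$ over a distance $r$ causes curvature errors of order only $r(1+|\nabla v|)$. So the gain exceeds the errors where the gradient is large. For an inf-convolution with steep cones, the gradient is large at every point where any transport takes place.

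\subsection{The inf-convolution}

\begin{proof}[Proof of Proposition \ref{lip}]
By hypothesis $\Lambda^{-1}\leq v\leq\Lambda$. For a constant $K\geq\Lambda+\Lambda^2$ to be fixed, define
\begin{equation}\label{conv}
\widehat v(x)=\min_{y\in\Omega}\big\{v(y)+(Kv(y)-1)\dist(x,y)\big\}.
\end{equation}
We have $\Lambda\leq Kv-1\leq K\Lambda$. As $g$ is complete, the minimum is attained, and necessarily at distance at most $1$ from $x$. Moreover $\Lambda^{-1}\leq\widehat v\leq v$, and $\widehat v$ is $K\Lambda$-Lipschitz. Hence $\widehat w=-\ln(\rho\widehat v)$ satisfies $\widehat w\geq w$, and $\widehat w+\ln\rho$ is $K\Lambda^2$-Lipschitz. It remains to verify \eqref{subv} for $\widehat v$, with $K$ depending only on $\Lambda$ and $C_1$.

Let $\phi$ touch $\widehat v$ from below at $x$, and let $y$ be a minimiser in \eqref{conv}. If $y=x$, then $\phi$ touches $v$ from below at $x$ and we are done. So suppose $r=\dist(x,y)>0$, and fix a shortest geodesic from $y$ to $x$. Put $p=Kv(y)-1$ and $a=1+Kr$. For $x'$ near $x$ and all $y'$,
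\begin{equation}\label{two}
\phi(x')\leq v(y')+(Kv(y')-1)\dist(x',y'),\quad\text{with equality at }(x',y')=(x,y).
\end{equation}
Taking $y'=y$ and moving $x'$ along the geodesic towards $y$, we find that
\begin{equation}\label{steep}
|\nabla\phi(x)|\geq p\geq K\Lambda^{-1}-1.
\end{equation}

Next we carry $\phi$ over to $y$. Identify the tangent spaces as in Lemma \ref{geom}, let $R(\xi)=r(1+C_1|\xi|^2)$, and define $\psi$ near $y$ by
\begin{equation}\label{psi}
(1+KR(\xi))\,\psi(\exp_y\xi)=\phi(\exp_x\xi)+R(\xi).
\end{equation}
Apply \eqref{two} with $x'=\exp_x\xi$ and $y'=\exp_y\xi$, and use \eqref{second} and $Kv-1>0$. This shows that $\psi$ touches $v$ from below at $y$. From now on $\phi$ and its derivatives are evaluated at $x$, and $\psi$ and its derivatives at $y$. Differentiating \eqref{psi} at $\xi=0$ gives
\[
a\psi=\phi+r,\qquad a\nabla\psi=\nabla\phi,\qquad a\nabla^2\psi=\nabla^2\phi-2C_1rp\,I.
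\]
Using \eqref{steep}, Lemma \ref{geom}, $\phi\leq\Lambda$ and $r\leq1\leq\Lambda$, we obtain
\begin{align*}
B[\phi]-aB[\psi]&=\Big(\frac{r|\nabla\phi|^2}{2\phi(\phi+r)}-2C_1rp\Big)I+rA_g(y)+\phi\,\big(A_g(y)-A_g(x)\big)\\
&\geq r\Big(\frac{p^2}{4\Lambda^2}-2C_1p-2C_1\Lambda\Big)I.
\end{align*}
By \eqref{steep}, the right-hand side is nonnegative once $K$ is large in terms of $\Lambda$ and $C_1$. Finally, $a\geq1$ and $\phi=\psi+pr\geq\psi$. So \eqref{mono}, and \eqref{subv} for $v$, give
\[
\phi\,f(B[\phi])\geq a\phi\,f(B[\psi])\geq\psi\,f(B[\psi])\geq1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}: the Loewner--Nirenberg problem}\label{s4}

We return to the metric $g_0$. Let $\mathcal S$ be the set of subsolutions $w\geq\underline u$, and define
\[
u=\sup_{w\in\mathcal S}w.
\]
We show first that $u$ is the maximal solution, and then that it is smooth and unique when $(1,0,\dots,0)\in\Gamma$.

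\subsection{Existence, asymptotics and maximality}

By Proposition \ref{barriers} (i) and (iii), $\mathcal S$ is non-empty and $\underline u\leq w\leq u\leq\overline u$ for all $w\in\mathcal S$. In particular $|u+\ln d|\leq Nd$ near $\partial M$, which gives \eqref{asym}. By (ii), every continuous viscosity solution of \eqref{LN} belongs to $\mathcal S$, and so lies below $u$.

Since $d/\rho$ is bounded above and away from zero, Proposition \ref{lip} applies to every $w\in\mathcal S$ with the same $\Lambda$. As $w\leq\widehat w\in\mathcal S$, we have $u=\sup_{w\in\mathcal S}\widehat w$. Thus $u+\ln\rho$ is $L$-Lipschitz for $\rho^{-2}g_0$. In particular $u$ is locally Lipschitz, with $|\nabla u|\leq(L+1)/\rho$ almost everywhere.

That $u$ solves the equation follows from the usual Perron argument \cite{Ish87}, which we include. Suppose $\phi$ touches $u$ from above at $x$. After adding $\dist(x,\cdot)^4$ to $\phi$, we may assume $u<\phi$ on $\overline D\setminus\{x\}$ for a small ball $D$ about $x$. Choose $w_j\in\mathcal S$ with $w_j(x)\to u(x)$, and let $w_j-\phi$ attain its maximum $c_j$ over $\overline D$ at $x_j$. Then
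\[
(w_j-\phi)(x)\leq c_j\leq(u-\phi)(x_j)\leq0,
\]
so $c_j\to0$ and $x_j\to x$. For large $j$ we have $f(W[\phi])\geq e^{2\phi+2c_j}$ at $x_j$, and hence $f(W[\phi])\geq e^{2\phi}$ at $x$. So $u$ is a subsolution.

Now suppose that $\phi$ touches $u$ from below at $x$, and that $f(W[\phi])>e^{2\phi}$ at $x$. For a small ball $D$ about $x$ and then a small $c>0$, the function $\phi_c=\phi-\dist(x,\cdot)^4+c$ is a classical subsolution in $D$, and $\phi_c<u$ near $\partial D$. The function equal to $\max\{u,\phi_c\}$ in $D$ and to $u$ elsewhere then belongs to $\mathcal S$. It exceeds $u$ at $x$, a contradiction. So $u$ is a supersolution.

\subsection{Smoothness when $(1,0,\dots,0)\in\Gamma$}

The link between this condition and uniform ellipticity is known; see Yuan \cite{Yuan22}. We use it in the following form, proved in Appendix \ref{appB}.

\begin{lem}\label{cone}
If $(1,0,\dots,0)\in\Gamma$, then there are a constant $\theta>0$ and a concave function $G$, defined on all symmetric matrices, such that $G(X)$ has the same sign as $f(X)-1$ and
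\begin{equation}\label{ue}
\theta\tr Y\leq G(X+Y)-G(X)\leq\tr Y\quad\text{for all }Y\geq0.
\end{equation}
\end{lem}

We also need the interior regularity theory of Evans, Krylov and Caffarelli.

\begin{thm}\label{reg}
Let $D\subset\R^n$ be a ball, and let $u\in C^0(D)$ be a viscosity solution of $F(x,Du,D^2u)=0$. Suppose that, for some constants $C\geq1$ and $\beta\in(0,1]$, and for all $x,y\in D$, $p,q\in\R^n$ and symmetric matrices $X$ and $Y\geq0$,
\begin{gather*}
C^{-1}\tr Y\leq F(x,p,X+Y)-F(x,p,X)\leq C\tr Y,\\
|F(x,p,X)-F(y,q,X)|\leq C|p-q|+C|x-y|^\beta(1+|X|).
\end{gather*}
\begin{enumerate}
\item[(a)] Then $u\in C^{1,\alpha}_{\rm loc}(D)$ for some $\alpha>0$.
\item[(b)] If $F$ is also independent of $p$ and concave in $X$, then $u\in C^{2,\alpha}_{\rm loc}(D)$ for some $\alpha>0$.
\end{enumerate}
\end{thm}

Part (a) is a special case of \cite[Theorem 2.1]{Sw97}; see also \cite[Theorem 1.1 and Remark 1.3]{Nor19}. These references use $L^p$-viscosity solutions, which here coincide with the usual ones by \cite[Proposition 2.9]{CCKS96}. Part (b) follows from \cite[Theorems 6.6 and 8.1]{CC95}.

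To apply the theorem, take a small coordinate ball $D\Subset\Omega$, and let the columns of $E(x)$ form a smooth $g_0$-orthonormal frame on $\overline D$. In this frame $W[\phi]=E^T(D^2\phi+b(x,D\phi))E$, where $b$ is smooth. Let $\ell$ be the Lipschitz constant of $u$ on $D$, and choose $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $\{|p|\leq\ell\}$. Define
\[
F(x,p,X)=G\Big(e^{-2u(x)}E(x)^T\big(X+\chi(p)b(x,p)\big)E(x)\Big).
\]
If $\phi$ touches $u$ from either side at $x$, then $|D\phi(x)|\leq\ell$. So, by Lemma \ref{cone}, $u$ is a viscosity solution of $F=0$. By \eqref{ue} the function $G$ is Lipschitz, and $F$ satisfies the hypotheses of Theorem \ref{reg} with $\beta=1$. Part (a) gives $u\in C^{1,\alpha}_{\rm loc}$.

Every test function now has gradient $Du$ at the point of contact. Hence $u$ is a viscosity solution for the operator $(x,X)\mapsto F(x,Du(x),X)$, to which part (b) applies on smaller balls with $\beta=\alpha$. Thus $u$ is a classical solution of $f(W[u])=e^{2u}$, with H\"older continuous second derivatives. In particular $W[u]\in\Gamma$, where $f$ is smooth and elliptic. Schauder theory \cite[Lemma 17.16]{GT} gives $u\in C^\infty(\Omega)$.

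\subsection{Uniqueness when $(1,0,\dots,0)\in\Gamma$}

Let $\widetilde u$ be a continuous viscosity solution of \eqref{LN}. We have shown that $\underline u\leq\widetilde u\leq u\leq\overline u$, so $u-\widetilde u$ is nonnegative and tends to zero at $\partial M$. If $\widetilde u\neq u$, then $u-\widetilde u$ attains a maximum $c>0$ at some $x\in\Omega$. The smooth function $u-c$ touches $\widetilde u$ from below at $x$. Therefore $e^{2u}=f(W[u])\leq e^{2u-2c}$ at $x$, which is absurd. This completes the proof of Theorem \ref{main}.\qed

\appendix

\section{Proof of Lemma \ref{geom}: the background metric}\label{appA}

The function $-\ln\rho$ is proper on $\Omega$, and $|\nabla\ln\rho|_g=|\nabla\rho|_{g_0}\leq1$. So $g$ is complete. We have
\[
A_g=\rho^{-2}\big(\rho\nabla^2_{g_0}\rho-\tfrac12|\nabla\rho|^2_{g_0}\,g_0+\rho^2A_{g_0}\big),
\]
and the Levi-Civita connections of $g$ and $g_0$ differ by $\rho^{-1}$ times a tensor that is smooth on $M$. Moreover, the $(0,4)$-curvature tensor $\operatorname{Rm}_g$ is the sum of $\rho^{-2}\operatorname{Weyl}_{g_0}$ and the Kulkarni--Nomizu product of $A_g$ with $g$. Hence $\rho^2A_g$, $\rho^3\nabla_gA_g$ and $\rho^4\operatorname{Rm}_g$ are smooth on $M$. The $g$-norm of a covariant $k$-tensor is $\rho^k$ times its $g_0$-norm, so $A_g$, $\nabla_gA_g$ and $\operatorname{Rm}_g$ are bounded with respect to $g$, say by $C_1$. This gives the two inequalities for $A_g$.

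For \eqref{second}, let $\gamma:[0,r]\to\Omega$ be the unit speed geodesic, and extend $\xi$ to a parallel field along it. For each $s$, the field $J(t)=\partial_s\exp_{\gamma(s)}(t\xi(s))$ is a Jacobi field with $|J(0)|=1$, $J'(0)=0$ and $|J''|\leq C_1|\xi|^2|J|$. Thus $m=\max_{[0,1]}|J|$ satisfies $m\leq1+\frac12C_1|\xi|^2m$, and so $m\leq1+C_1|\xi|^2$ when $C_1|\xi|^2\leq1$. The curve $s\mapsto\exp_{\gamma(s)}\xi(s)$ joins $\exp_y\xi$ to $\exp_x\xi$ with speed $|J(1)|$, and \eqref{second} follows.\qed

\section{Proof of Lemma \ref{cone}: a uniformly elliptic operator}\label{appB}

The continuous function $t\mapsto f(X-tI)$ is non-increasing, vanishes for large $t$, tends to $+\infty$ as $t\to-\infty$, and is strictly decreasing where it is positive. So there is a unique number $G(X)$ with $f(X-G(X)I)=1$. It has the same sign as $f(X)-1$, and
\[
G(X)\geq t\quad\Longleftrightarrow\quad f(X-tI)\geq1.
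\]
As $\{f\geq1\}$ is convex, $G$ is concave. Also $G(X+tI)=G(X)+t$, and $G(X+Z)\geq G(X)$ for $Z\in\overline\Gamma$ by \eqref{mono}.

Since $\Gamma$ is open, $(1,0,\dots,0)-\theta(1,\dots,1)\in\Gamma$ for some $\theta>0$. Writing $Y\geq0$ as a sum of nonnegative matrices of rank one, we see that $Y-\theta(\tr Y)I\in\overline\Gamma$. We also have $(\tr Y)I-Y\geq0$. These two facts give the two inequalities in \eqref{ue}.\qed

\end{document}
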